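\documentclass[11pt,a4paper]{article}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathds{E}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\po}{p^{\circ}}
\newcommand{\Po}{P^{\circ}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\mad}{\textsc{mad}}

\title{Gaussian limits and frequentist coverage for\\ Metropolis-adjusted Dirichlet sequences}
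\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metropolis-adjusted Dirichlet (\mad) sequences yield a smooth martingale posterior for an unknown discrete distribution. The known Gaussian approximation of this posterior is finite-dimensional and requires the data to be generated by the predictive rule itself. We show that the approximation holds exactly when the weights satisfy Feller's condition, and we give a version that is uniform over all sets. We then extend it to iid data from an arbitrary distribution on a countable space. This step relies on positivity of the base kernel, which rounded Gaussian kernels have; uniform kernels lack it and can be inconsistent. Finally, we study frequentist coverage. It tends to one under the recommended slowly decaying weights. On a finite space with a fixed kernel, no sequence of weights is calibrated, for almost every data generator. An exact Bernstein--von Mises theorem holds when the bandwidth vanishes, however slowly.
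\end{abstract}

\section{Introduction}

Estimating a distribution on a countable space $\Y$ from a moderate sample calls for smoothing across neighbouring values, which the Dirichlet process (\textsc{dp}) does not provide. \citet{ARD} obtain it by specifying the predictive probability mass functions directly, as
\begin{equation}\label{eq:rec}
p_n(x)=(1-w_n)p_{n-1}(x)+w_nk_{p_{n-1}}(x\mid Y_n),\qquad x\in\Y,
\end{equation}
where $k_q$ is the Metropolis--Hastings kernel with target $q$ and a fixed proposal $k_*$, called the base kernel. Drawing each $Y_{n+1}$ from $p_n$ produces a Metropolis-adjusted Dirichlet (\mad) sequence. Such a sequence is conditionally identically distributed \citep{BPR,BDLPR}. Hence $p_n$ converges to a random mass function $p$, whose law given $Y_{1:n}$ is a martingale posterior \citep{FHW}.

The main asymptotic result of \citet[Propositions 1 and 2]{ARD} is a Gaussian approximation for the posterior of finitely many probabilities $P(A_1),\dots,P(A_H)$. With $s_n^2=\sum_{i>n}w_i^2$, it assumes
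\begin{equation}\label{eq:old}
s_n^{-1}\sup_{i\ge n}w_i\to0,\qquad \sum_{n\ge1}(w_{n+1}/s_n)^4<\infty,
\end{equation}
and a positive definite limiting covariance. It holds almost surely under the law of the \mad\ sequence, so it says nothing about iid data from a fixed distribution $\po$. The authors point this out, and leave the frequentist calibration of credible intervals as an open problem.

Predictive central limit theorems of this kind build on \citet{Crimaldi} and were developed by \citet{FP20,FP25} and \citet{Fortini26}. They give sufficient conditions, in finite dimension and under the predictive law. On the frequentist side, \citet{FY} prove a Bernstein--von Mises theorem for parametric martingale posteriors. \citet{FW} and \citet{WFF} show that martingale posteriors can be miscalibrated, and the latter obtain conservative sets by bagging. These two works impose high-level conditions on the limit and fluctuations of the predictive rule, and for \eqref{eq:rec} such properties are what has to be proved. To our knowledge, even the consistency of $p_n$ has not been established.

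We strengthen the Gaussian approximation in three ways. First, we reduce its assumptions to one condition on the weights, prove that this condition is necessary, and allow unbounded functionals and all sets simultaneously. Second, we prove the approximation under iid sampling from any $\po$, with no condition on its tails or on $p_0$, provided that the base kernel is positive. For the recommended kernels and weights we also obtain risk bounds and the limit law of $p_n$. Third, we address the calibration problem. The natural conjecture, that suitable weights match the posterior spread to the sampling error, is false for a fixed kernel. It becomes true if the bandwidth tends to zero, at any rate.

\section{Metropolis-adjusted Dirichlet sequences}

Lowercase letters denote probability mass functions and capitals the associated measures, so that $Q(f)=\sum_xq(x)f(x)$. We also write $u(f)=\sum_xu(x)f(x)$ for $u\in\ell^1(\Y)$, and $\langle f,g\rangle_q=Q(fg)$. For $x\ne y$ and $q(y)>0$, let
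\[
k_q(x\mid y)=\min\{k_*(x\mid y),\,q(x)k_*(y\mid x)/q(y)\},
\]
with the remaining mass placed at $y$. If $q(y)=0$, let $k_q(\cdot\mid y)=\delta_y$. The kernel acts on functions by $K_qf(y)=\sum_xk_q(x\mid y)f(x)$ and on measures by $(uK_q)(x)=\sum_yu(y)k_q(x\mid y)$. By detailed balance, $K_q$ is a self-adjoint contraction of $L^2(q)$ and $qK_q=q$.

Throughout, $w_n\in(0,1)$ and $\sum_nw_n^2<\infty$. We write $\PP$ for the law of the \mad\ sequence, and $\PP^\circ$ for the law under which the $Y_n$ are iid from $\po$. In both cases $p_n$ is computed from \eqref{eq:rec}. The posterior at time $n$ is the law of the limit $p$ obtained by predictive resampling from $p_n$, that is, by continuing \eqref{eq:rec} with $Y_{i+1}\sim p_i$ for $i\ge n$.

\subsection{Asymptotic behaviour of the posterior}

Let $G_q$ be the centred Gaussian process with covariance
\[
\Sigma_q(f,g)=\cov_q(K_qf,K_qg),\qquad\text{and write }\Sigma_q(f)=\Sigma_q(f,f).
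\]
Since $\Sigma_q(\one_x)\le q(x)$, the process $G_q$ is a random element of $\ell^1(\Y)$ whenever $\sum_x\sqrt{q(x)}<\infty$. The relevant requirement on the weights is Feller's condition
\begin{equation}\label{eq:feller}
s_n^{-1}\max_{i>n}w_i\longrightarrow0 .
\end{equation}
Our first result makes no reference to how the data were generated.

\begin{theorem}\label{th:clt}
Let $q_n$ and $q$ be mass functions with $\|q_n-q\|_1\to0$. Let $Z_n=(p-q_n)/s_n$, where $p$ is obtained by predictive resampling from $q_n$ at time $n$.
\begin{itemize}
\item[(a)] Under \eqref{eq:feller}, $(Z_n(f_j))_{j\le H}\overset{d}{\to}(G_q(f_j))_{j\le H}$ for all bounded $f_1,\dots,f_H$.
\item[(b)] If $Z_n(f)$ has a Gaussian limit for one bounded $f$ with $\Sigma_q(f)>0$, then \eqref{eq:feller} holds.
\item[(c)] For finite $B\subseteq\Y$, let $t_n(B)=\sum_{x\notin B}\min\{\sqrt{q_n(x)},q_n(x)/s_n\}$. If \eqref{eq:feller} holds and $\limsup_nt_n(B)\to0$ as $B\uparrow\Y$, then $Z_n\overset{d}{\to}G_q$ in $\ell^1(\Y)$.
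\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:clt}
Assume \eqref{eq:feller} and let $f_1,\dots,f_H\in L^2(p_0)$. Then, $\PP$-a.s., $\Sigma_{p_n}(f_j,f_t)\to\Sigma_p(f_j,f_t)$ and
\[
s_n^{-1}\big[P(f_j)-P_n(f_j)\big]_{j\le H}\;\big|\;Y_{1:n}\overset{d}{\longrightarrow}\mathcal N_H\big(0,[\Sigma_p(f_j,f_t)]\big).
\]
If $\sum_x\sqrt{p_0(x)}<\infty$, then $\PP$-a.s.\ the posterior law of $(p-p_n)/s_n$ converges to that of $G_p$ in $\ell^1(\Y)$.
\end{corollary}

Indicator functions give Propositions 1 and 2 of \citet{ARD}. Positive definiteness is needed only to standardize the limit. The second condition in \eqref{eq:old} is not needed at all; it fails, for instance, for $w_n=e^{-\sqrt n}$, which satisfies \eqref{eq:feller}. The corollary also covers the mean of a count distribution, and convergence in $\ell^1$ is convergence uniformly over all sets.

\subsection{On the positivity of the base kernel}

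To apply Theorem~\ref{th:clt} under $\PP^\circ$, we need $p_n\to\po$. The mean increment of \eqref{eq:rec} is $-w_n(p_{n-1}-\po)K_{p_{n-1}}$, so the sign of the spectrum determines whether errors shrink or grow.

\begin{definition}
The positivity constant of $k_*$ is $\kappa=\inf\langle f,K_qf\rangle_q$, the infimum being over all mass functions $q$ and all $f$ with $\langle f,f\rangle_q=1$. The base kernel is \emph{positive} if $\kappa>0$. It is \emph{local} if $\Y\subseteq\Z^d$ and $\sup_y\sum_xk_*(x\mid y)e^{\beta|x-y|}<\infty$ for some $\beta>0$.
\end{definition}

\begin{proposition}\label{prop:pos}
If $k_*$ is reversible with respect to a measure $\nu$ with full support, then $\kappa$ is the bottom of the spectrum of $k_*$ on $L^2(\nu)$. Moreover:
\begin{itemize}
\item[(a)] Rounded Gaussian kernels with any bandwidth $\sigma>0$, binary kernels with flip probability $\delta<1/2$, and finite products of these are positive and local.
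\item[(b)] On $\{0,\dots,M\}$, the uniform kernel of half-width $m\ge1$, with out-of-range proposals rejected, has $\kappa<0$ if $M\ge4m$.
\end{itemize}
\end{proposition}

That a Metropolis kernel inherits nonnegativity from its proposal is known \citep{Bax,RU}. The first claim is a quantitative form of the level-set argument used for that purpose.

\subsection{Consistency}

\begin{theorem}\label{th:cons}
Assume $\sum_nw_n=\infty$.
\begin{itemize}
\item[(a)] If $k_*$ is positive, then $\|p_n-\po\|_1\to0$ $\PP^\circ$-a.s., for every $\po$ and every $p_0$. Hence, under \eqref{eq:feller}, the conclusion of Theorem~\ref{th:clt}(a) holds $\PP^\circ$-a.s.\ with $q_n=p_n$ and $q=\po$.
\item[(b)] Let $k_*$ be positive and local, and $w_n\sim an^{-\lambda}$ with $a>0$ and $\lambda\in(1/2,1)$. There is a constant $C$, not depending on $\po$, $p_0$ or $n$, such that
\[
\sup_x\E^\circ\big\{\sqrt{p_n(x)}-\sqrt{\po(x)}\big\}^2\le Cw_n,\qquad
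\E^\circ\|p_n-\po\|_1\le C\sum_x\min\big\{\po(x),\sqrt{w_n\po(x)}\big\}.
\]
\item[(c)] Let $\Y$ be finite, and let $k_*$ be reversible as in Proposition~\ref{prop:pos}, with positive diagonal and $\kappa<0$. Let $p_0>0$ and $w_n\sim an^{-\lambda}$ with $a>0$ and $\lambda\in(1/2,1]$. Then $\PP^\circ(p_n\to\po)=0$ for every $\po$ in a nonempty open set.
\end{itemize}
\end{theorem}

The bounds in (b) are the usual ones for the empirical distribution of $1/w_n$ observations. Part (c) applies to the uniform kernel, which \citet{ARD} list as a simple alternative to the rounded Gaussian.

Kullback--Leibler divergences are standard Lyapunov functions for recursive estimators \citep{TMG,HMW}. Here the divergence from $\po$ to $p_n$ may be infinite for every $n$, so the proof regularizes it at the scale of the weights. For (b), it is also localized by slowly varying exponential factors, a device borrowed from \citet{CT}.

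\section{Frequentist uncertainty quantification}

Fix a level $2\Phi(z)-1$, where $z>0$ and $\Phi$ is the standard normal distribution function. Credible intervals are equal-tailed, and the credible ball is the smallest $\ell^1$ ball centred at $p_n$ with at least that posterior probability. Coverage is computed under $\PP^\circ$, and we assume that $\po$ is not a point mass. Convergence in probability of posterior laws refers to the bounded Lipschitz metric. We abbreviate $K=K_{\po}$ and $\Sigma=\Sigma_{\po}$. For a positive kernel, $\Sigma(f)\ge\kappa^2\var_{\po}(f)$.

\subsection{Slowly decaying weights}

The next result covers the weights $(\alpha+n)^{-2/3}$ and the adaptive weights adopted by \citet{ARD}, for which $w_n\sim n^{-3/4}$. Let $\Gamma_q(f,g)=\frac12\cov_q(f,K_qg)$.

\begin{theorem}\label{th:slow}
Let $k_*$ be positive and local, $w_n\sim an^{-\lambda}$ with $a>0$ and $\lambda\in(1/2,1)$, and $p_0$ arbitrary.
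\begin{itemize}
\item[(a)] For every $\po$ and every finite set $A$ with $0<\Po(A)<1$, the coverage of the credible interval for $P(A)$ tends to one.
\item[(b)] Suppose that $\sum_x\sqrt{\po(x)}<\infty$. Then, in $\ell^1(\Y)$,
\[
s_n^{-1}(p-p_n)\mid Y_{1:n}\overset{d}{\longrightarrow}G_{\po}\ \text{ in $\PP^\circ$-probability},\qquad
w_n^{-1/2}(p_n-\po)\overset{d}{\longrightarrow}G',
\]
where $G'$ is centred Gaussian with covariance $\Gamma_{\po}$. The coverage of the credible ball tends to one, as does that of the interval for $P(f)$, for every bounded $f$ with $\var_{\po}(f)>0$.
\end{itemize}
\end{theorem}

The summability condition in (b) cannot be weakened. Both limiting variances at $x$ are bounded below by a multiple of $\po(x)\{1-\po(x)\}$, so otherwise neither process has paths in $\ell^1$. The posterior spread is of order $n^{1/2-\lambda}$, whereas the error is of the smaller order $n^{-\lambda/2}$. Since $\Gamma_q$ is continuous in $q$, part (b) also shows that $P_n(f)\pm z\{w_n\Gamma_{p_n}(f,f)\}^{1/2}$ has asymptotically exact coverage.

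\begin{remark}
In practice $p_n$ is averaged over permutations of the data before resampling. Bounds on expected absolute errors survive this averaging, and Theorem~\ref{th:clt} allows any starting point. The posterior limit and the coverage of credible sets in Theorem~\ref{th:slow} therefore remain valid for the averaged procedure.
\end{remark}

\subsection{On the choice of the weights}

One may hope that other weights remove the excess coverage. A Gaussian posterior requires \eqref{eq:feller}, and its quantiles are then asymptotically exact confidence bounds if and only if
\begin{equation}\label{eq:cal}
s_n^{-1}\{P_n(f)-\Po(f)\}\overset{d}{\longrightarrow}\mathcal N(0,\Sigma(f)).
\end{equation}

\begin{theorem}\label{th:imp}
Let $\Y$ be finite, $k_*$ positive and $\po>0$. Let $\phi_j$ be an orthonormal basis of the centred functions in $L^2(\po)$, with $K\phi_j=\mu_j\phi_j$.
\begin{itemize}
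\item[(a)] If the $\mu_j$ are not all equal, no weights satisfying \eqref{eq:feller} give \eqref{eq:cal} for every $f$. This is the case for Lebesgue-almost every $\po$, provided that $|\Y|\ge3$ and $k_*(x\mid y)k_*(y\mid x)>0$ for some $x\ne y$.
\item[(b)] Let $w_n\sim a/n$ with $a>0$, and let $f$ be nonconstant. Put $\omega_j=\mu_j^2\langle f,\phi_j\rangle_{\po}^2/\Sigma(f)$ and
\[
\tau(f)=\sum_{j:\,\omega_j>0}\frac{\omega_j}{(2a\mu_j-1)_+}\in(0,\infty].
\]
The upper limit of the coverage of the interval for $P(f)$ is at most $2\Phi\{z/\sqrt{\tau(f)}\}-1$. The coverage converges to this value if $2a\mu_j>1$ for all $j$.
\end{itemize}
\end{theorem}

Since $\sum_j\omega_j=1$ and $\mu_j\le1$, the \textsc{dp} weights $(\alpha+n)^{-1}$ undercover unless $Kf=f$. Their coverage tends to zero as soon as $f$ loads on an eigenvalue $\mu_j\le1/2$. The threshold $2a\mu=1$ is classical in stochastic approximation \citep{Fabian}, and \citet{Le} notes its effect on the coverage of quantile martingale posteriors.

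\subsection{Calibration via vanishing bandwidths}

The obstruction in Theorem~\ref{th:imp} is the spread of the spectrum of $K$. It disappears if the base kernel $k_{*,n}$ used at step $n$, both for data and for resampling, satisfies
\begin{equation}\label{eq:band}
\epsilon_n=\sup_y\{1-k_{*,n}(y\mid y)\}\longrightarrow0 .
\end{equation}
This holds for rounded Gaussian kernels with $\sigma_n\to0$, and the predictive distributions remain a martingale. Let $\hat p_n$ be the empirical mass function, and $G^\circ$ the centred Gaussian process with covariance $\cov_{\po}(f,g)$.

\begin{theorem}\label{th:bvm}
Assume \eqref{eq:band}, $w_n=(\alpha+n)^{-1}$ with $\alpha>0$, and $\sum_x\sqrt{\po(x)}<\infty$. Then, for every $p_0$, we have $\E^\circ\|p_n-\hat p_n\|_1=o(n^{-1/2})$ and, in $\ell^1(\Y)$,
\[
\sqrt n(p-p_n)\mid Y_{1:n}\overset{d}{\longrightarrow}G^\circ\ \text{ in $\PP^\circ$-probability},\qquad
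\sqrt n(p_n-\po)\overset{d}{\longrightarrow}G^\circ .
\]
The credible ball, and the interval for $P(f)$ for every bounded $f$ with $\var_{\po}(f)>0$, have asymptotically exact coverage.
\end{theorem}

For the \textsc{dp}, that is $\epsilon_n=0$, a result of this form is due to \citet{Varron}. No rate is imposed on $\epsilon_n$. An unadjusted kernel estimator generally has a bias of order $\epsilon_n$, but the Metropolis adjustment reduces the bias of step $n$ to order $\epsilon_n\|p_{n-1}-\po\|_1$.

\subsection{Multivariate binary illustrative example}

Let $\po$ be uniform on $\{0,1\}^d$, with $d\ge2$, and take the default flip probability $\delta=1/4$. Then $K=k_*$, and its eigenvalues on centred functions are $2^{-1},\dots,2^{-d}$. The coverage of the interval for a cell probability tends to zero both for $w_n=(\alpha+n)^{-1}$ and for the weights $w_n\sim2/n$ of \citet{FHW}. It tends to one for $w_n\sim n^{-2/3}$ and $w_n\sim n^{-3/4}$. It tends to the nominal level for $w_n=(\alpha+n)^{-1}$ once $\delta$ is replaced by any sequence $\delta_n\to0$.

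\section{Discussion}

The weights alone decide whether a \mad\ posterior is asymptotically Gaussian. The spectrum of the base kernel decides whether it concentrates at the truth, and calibration depends on both.

Some questions remain open. We have not classified the boundary case $\kappa=0$, and Theorems~\ref{th:cons}(c) and~\ref{th:imp} are proved for finite spaces only. The frequentist results concern bounded functionals and deterministic hyperparameters. Finally, our lower bound on $\kappa$ for the rounded Gaussian kernel is exponentially small in $\sigma^2$, so with a wide kernel the limits may describe only very large samples.

\appendix
\section{Proofs}

\subsection{Preliminary results}

We write $u_n=p_n-\po$ and $\F_n=\sigma(Y_{1:n})$. The constant $C$ may change from line to line.

\begin{lemma}\label{lem:lip}
For all $q,q'$, we have $\sum_yq(y)\|k_q(\cdot\mid y)-k_{q'}(\cdot\mid y)\|_1\le6\|q-q'\|_1$. In particular, $\Sigma_q(f,g)$ and $\Gamma_q(f,g)$ are continuous in $q$ for bounded $f,g$.
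\end{lemma}
\begin{proof}
Let $J_q(y,x)=q(y)k_q(x\mid y)$. For $x\ne y$ this equals $\min\{q(y)k_*(x\mid y),q(x)k_*(y\mid x)\}$, so the off-diagonal entries of $|J_q-J_{q'}|$ sum to at most $2\|q-q'\|_1$. The rows of $J_q$ sum to $q$, so the diagonal entries contribute at most $3\|q-q'\|_1$. Finally, $q(y)(k_q-k_{q'})=J_q-J_{q'}+\{q'(y)-q(y)\}k_{q'}$.
\end{proof}

\begin{lemma}\label{lem:var}
Under predictive resampling from $q$ at time $n$, $p_i$ converges a.s.\ in $\ell^1$ to a mass function $p_\infty=p$. For $n\le i\le\infty$ and $f\in L^2(q)$,
\[
\E\{P_i(f)-Q(f)\}^2\le s_n^2Q(f^2),\qquad \E|p_i(x)-q(x)|\le\min\{2q(x),s_n\sqrt{q(x)}\}.
\]
\end{lemma}
\begin{proof}
Each $p_i(x)$ is a bounded martingale, so it has a limit $p(x)$ with mean $q(x)$. By Fatou's lemma $\sum_xp(x)\le1$, and this sum has mean one. It thus equals one, and Scheff\'e's lemma applies. For bounded $f$, the $i$th increment of $P_i(f)$ has variance at most $w_i^2\E P_{i-1}(f^2)=w_i^2Q(f^2)$. Truncation extends the first bound to $L^2(q)$. The second follows with $f=\one_x$.
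\end{proof}

Suppose that $\kappa>0$. We call $\theta:\Y\to(0,\infty)$ \emph{admissible} if
\[
\sup_y\sum_xk_*(x\mid y)\Big[\max\Big\{\frac{\theta(x)}{\theta(y)},\frac{\theta(y)}{\theta(x)}\Big\}-1\Big]\le\frac\kappa2 .
\]
Constants are admissible. If $k_*$ is local, there is $c>0$ such that every $\theta$ with $c$-Lipschitz logarithm is admissible, because $e^{ct}-1\le(c/\beta)(e^{\beta t}-1)$ for $c\le\beta$ and $t\ge0$.

\begin{lemma}\label{lem:adm}
Let $\kappa>0$ and let $\theta$ be admissible. Then $k_q(y\mid y)\ge\kappa$ and $K_q\theta\le2\theta$. If $Q(\theta)<\infty$ and $g$ is bounded, then $\langle\theta g,K_qg\rangle_q\ge(\kappa/2)Q(\theta g^2)$.
\end{lemma}
\begin{proof}
For the first claim, take $f$ proportional to $\one_y$ in the definition of $\kappa$. The second holds because $k_q\le k_*$ off the diagonal and $\kappa\le1$. For the third, put $h=\sqrt\theta g$. By the symmetry of $J_q$,
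\[
\langle\theta g,K_qg\rangle_q=\langle h,K_qh\rangle_q+\sum_{x\ne y}J_q(y,x)\Big[\frac{\theta(x)+\theta(y)}{2\sqrt{\theta(x)\theta(y)}}-1\Big]h(x)h(y).
\]
The bracket is symmetric, nonnegative, and no larger than the one defining admissibility. Since $2|h(x)h(y)|\le h(x)^2+h(y)^2$, the last sum is at least $-(\kappa/2)Q(h^2)$.
\end{proof}

The next lemma is the key estimate. Fix an admissible $\theta\le1$ and $\eta>0$, and let $B=\{x:\po(x)>\eta\}$, a finite set. With $\ell(t,v)=t-v-v\log(t/v)$, define
\[
V(q)=\sum_{x\in B}\theta(x)\,\ell\{q(x)+\eta,\po(x)\}+\sum_{x\notin B}\theta(x)q(x),\qquad
\Psi_\theta(\eta)=\sum_x\theta(x)\min\{\po(x),\eta\}.
\]
The inequality $\log t\le t-1$ gives $(\sqrt t-\sqrt v)^2\le\ell(t,v)\le(t-v)^2/t$. It follows that
\begin{equation}\label{eq:Vb}
\sum_x\theta\,(\sqrt q-\sqrt{\po})^2\le2V(q)+2\Psi_\theta(\eta).
\end{equation}
Also $0\le V(q)\le1+\log_+(1/\eta)$, because $\ell(q+\eta,\po)\le q+\po\log(1/\eta)$ on $B$.

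\begin{lemma}\label{lem:drift}
If $\kappa>0$ and $w_n\le\kappa\eta/16$, then
\[
\E^\circ\{V(p_n)\mid\F_{n-1}\}\le(1-\kappa w_n/4)V(p_{n-1})+5w_n\Psi_\theta(\eta)/\kappa .
\]
\end{lemma}
\begin{proof}
Write $q=p_{n-1}$, $w=w_n$, $b=\kappa/16$ and $\Psi=\Psi_\theta(\eta)$. Expectations are conditional on $\F_{n-1}$. Set
\[
t=q+\eta\one_B,\qquad r=\one_B\,\po/(q+\eta),\qquad g=r-1,\qquad \chi=\po-qr,\qquad D=\sum_x\theta tg^2 .
\]
Then $D\ge V(q)$. The measure $\chi$ is nonnegative, with $\chi=\eta r$ on $B$ and $\chi=\po$ off $B$.

Let $\Delta=k_q(\cdot\mid Y_n)-q$. On $B$ we have $w\Delta/t\ge-w\ge-1/2$. Since $-\log(1+v)\le-v+v^2$ for $v\ge-1/2$,
\[
V(p_n)-V(q)\le-w\sum_x\theta g\Delta+w^2\sum_{x\in B}\theta r\Delta^2/t .
\]
By detailed balance, $\E^\circ k_q(\cdot\mid Y_n)=qK_qr+\chi K_q$, where the first term is the pointwise product of $q$ and $K_qr$. Lemma~\ref{lem:adm} therefore gives
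\begin{equation}\label{eq:first}
\E^\circ\sum_x\theta g\Delta=\langle\theta g,K_qg\rangle_q+\chi\{K_q(\theta g)\}\ge\frac\kappa2Q(\theta g^2)+\chi\{K_q(\theta r)\}-2\chi(\theta).
\end{equation}

For the quadratic term, use $\Delta^2\le k_q(\cdot\mid Y_n)+q$. On $B$ we have $w/t\le b$ and $wq/t\le b\min(q,\eta)$, so
\[
w\,\E^\circ\sum_{x\in B}\theta r\Delta^2/t\le b\sum_{x\in B}\theta\min(q,\eta)\,r(1+K_qr)+b\,\chi\{K_q(\theta r)\}.
\]
From $r^2\le2+2g^2$ we get $r(1+K_qr)\le4+2g^2+K_q(g^2)$. Moreover, $Q\{\theta K_q(g^2)\}=Q(g^2K_q\theta)\le2D$. Thus
\begin{equation}\label{eq:second}
w\,\E^\circ\sum_{x\in B}\theta r\Delta^2/t\le4b(\Psi+D)+b\,\chi\{K_q(\theta r)\}.
\end{equation}

Finally, $K_q(\theta r)\ge\kappa\theta r$ and $b\le1/8$. Since $g^2\le r^2+1$, we have $\frac78\kappa r^2-2r\ge\frac\kappa2g^2-4/\kappa$. Hence
\[
(1-b)\chi\{K_q(\theta r)\}-2\chi(\theta)\ge\eta\sum_{x\in B}\theta\Big(\frac78\kappa r^2-2r\Big)-2\sum_{x\notin B}\theta\po\ge\frac\kappa2\,\eta\sum_{x\in B}\theta g^2-\frac4\kappa\Psi .
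\]
Combining this with \eqref{eq:first} and \eqref{eq:second},
\[
w^{-1}\E^\circ\{V(p_n)-V(q)\}\le-\frac\kappa2D+\frac4\kappa\Psi+\frac\kappa4(\Psi+D)\le-\frac\kappa4V(q)+\frac5\kappa\Psi .\qedhere
\]
\end{proof}

We will also use the following linearization of \eqref{eq:rec} under $\PP^\circ$:
\begin{equation}\label{eq:lin}
u_i=u_{i-1}(I-w_iK)+w_i\{\zeta_i+\zeta_i'+R(p_{i-1})\},\qquad R(q)=(\po-q)(K_q-K).
\end{equation}
Here the $\zeta_i=k_{\po}(\cdot\mid Y_i)-\po$ are iid and centred, and $\zeta_i'$ is $k_{p_{i-1}}(\cdot\mid Y_i)-k_{\po}(\cdot\mid Y_i)$ minus its mean given $\F_{i-1}$. For a window $n\le i\le N$, let $\Lambda_i(\mu)=\prod_{j=i+1}^N(1-w_j\mu)$ and $\Lambda_i=\Lambda_i(K)$.

\begin{lemma}\label{lem:win}
Let $\Y$ be finite, $\po>0$ and $T>0$. There are $c_0,C>0$ with the following property. If $\sum_{i=n+1}^Nw_i\le T$ and $v^2=\sum_{i=n+1}^Nw_i^2$, then on the event $\{\|u_n\|_1\le c_0\}$,
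\[
u_N=\bar u_N+\sum_{i=n+1}^Nw_i\zeta_i\Lambda_i+\varrho ,
\]
where $\bar u_N$ is $\F_n$-measurable, $\|\bar u_N-u_n\Lambda_n\|_1\le C\|u_n\|_1^2$, and $\E^\circ(\|\varrho\|_1\mid\F_n)\le Cv(v+\|u_n\|_1)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:lip} gives $\|\zeta_i'\|_1\le C\|u_{i-1}\|_1$ and $\|R(q)\|_1\le C\|q-\po\|_1^2$. We also have $R(q)-R(q')=(q'-q)(K_q-K)+(\po-q')(K_q-K_{q'})$. If $\min q'\ge\frac12\min\po$, the same lemma thus gives
\begin{equation}\label{eq:Rlip}
\|R(q)-R(q')\|_1\le C\|q-q'\|_1(\|q-q'\|_1+\|q'-\po\|_1).
\end{equation}
Define $\bar p_n=p_n$ and $\bar p_i=(1-w_i)\bar p_{i-1}+w_i\po K_{\bar p_{i-1}}$. Then $\bar u_i=\bar p_i-\po$ solves \eqref{eq:lin} without the noise terms, and $\|\bar u_i\|_1\le e^T\|u_n\|_1$. This yields the bound on $\bar u_N$. For small $c_0$, it also allows $q'=\bar p_i$ in \eqref{eq:Rlip}.

Subtracting the two recursions and applying the inequalities of Gronwall and Doob, we obtain $\E^\circ(\max_i\|p_i-\bar p_i\|_1^2\mid\F_n)\le Cv^2$. The remainder is
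\[
\varrho=\sum_{i=n+1}^Nw_i\{R(p_{i-1})-R(\bar p_{i-1})+\zeta_i'\}\Lambda_i .
\]
Its bound follows from \eqref{eq:Rlip} and the orthogonality of the $\zeta_i'$.
\end{proof}

We quote one result on stochastic approximation.

\begin{lemma}[Theorem 1 in \citealp{Pem}]\label{lem:pem}
Let $x_n=x_{n-1}+w_nF(x_{n-1})+w_n\xi_n$ take values in an open subset of an affine space, where the $\xi_n$ are martingale differences and $w_n\asymp n^{-\lambda}$ with $\lambda\in(1/2,1]$. Let $F$ be $C^2$ near a zero $x^\circ$ at which its derivative has an eigenvalue with positive real part. Suppose that, whenever $x_{n-1}$ is near $x^\circ$, $\xi_n$ is uniformly bounded and $\E\{(\xi_n\cdot v)_+\mid\F_{n-1}\}\ge c>0$ for all unit tangent vectors $v$. Then $x_n\to x^\circ$ with probability zero.
\end{lemma}

\subsection{Proof of Theorem~\ref{th:clt}}

The map $t\mapsto\min(2t,s_n\sqrt t)$ is $2$-Lipschitz. By Lemma~\ref{lem:var} and dominated convergence,
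\[
\Delta_n:=\sup_{i\ge n}\E\|p_i-q\|_1\le3\|q_n-q\|_1+\sum_x\min\{2q(x),s_n\sqrt{q(x)}\}\longrightarrow0 .
\]
For $i>n$, draw $(Y_i,Y_i')$, given the past, from a maximal coupling of $p_{i-1}$ and $q$. The $Y_i'$ are then iid from $q$. For $|f|\le1$, let
\[
\xi_i=K_{p_{i-1}}f(Y_i)-P_{i-1}(f),\qquad \xi_i'=K_qf(Y_i')-Q(f),\qquad S_n=s_n^{-1}\sum_{i>n}w_i\xi_i' .
\]
Lemma~\ref{lem:lip} gives $\E|\xi_i-\xi_i'|\le8\Delta_n$. The $\xi_i-\xi_i'$ are martingale differences bounded by $4$, and $Z_n(f)=s_n^{-1}\sum_{i>n}w_i\xi_i$. Therefore
\[
\E\{Z_n(f)-S_n\}^2\le32\Delta_n\longrightarrow0 .
\]

(a) The $\xi_i'$ are iid, bounded and centred, with variance $\Sigma_q(f)$. Lindeberg's theorem and the Cram\'er--Wold device give the claim.

(b) Suppose that $w_{i_n}/s_n\to\gamma>0$ along a subsequence, with $i_n>n$. Then $S_n$ is the sum of $(w_{i_n}/s_n)\xi'_{i_n}$ and an independent tight variable. Its Gaussian limit thus has the law of $\gamma\xi'_{i_n}$ as a convolution factor. By Cram\'er's decomposition theorem this law is Gaussian, which is impossible because it is bounded and nondegenerate.

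(c) Fatou's lemma gives $\sum_x\sqrt{q(x)}<\infty$. By Lemma~\ref{lem:var}, the bounded Lipschitz distance between laws on $\ell^1$ satisfies
\begin{equation}\label{eq:BL}
d_{\rm BL}(Z_n,G_q)\le d_{\rm BL}(Z_n\one_B,G_q\one_B)+2t_n(B)+\sum_{x\notin B}\sqrt{q(x)} .
\end{equation}
Let $n\to\infty$, using (a), and then $B\uparrow\Y$. \qed

\medskip
For later use, note that the subadditivity of $t\mapsto\min(\sqrt t,t/s_n)$ gives
\begin{equation}\label{eq:tail}
t_n(B)\le\sum_{x\notin B}\sqrt{q(x)}+s_n^{-1}\sum_{x\notin B}|q_n(x)-q(x)| .
\end{equation}

\subsection{Proof of Corollary~\ref{cor:clt}}

For bounded functions, apply Theorem~\ref{th:clt}(a) and Lemma~\ref{lem:lip} path by path, with $q_n=p_n$ and $q=p$. For $f\in L^2(p_0)$, let $g=f\one(|f|>L)$. Then $P_n(g^2)=\E\{P(g^2)\mid\F_n\}\to P(g^2)$ a.s., and the limit vanishes as $L\to\infty$. The quantity $P_n(g^2)$ bounds $\Sigma_{p_n}(g)$ and, by Lemma~\ref{lem:var}, the posterior second moment of $Z_n(g)$. Both claims therefore extend to $f$.

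Next, $W_n(B)=\sum_{x\notin B}\sqrt{p_n(x)}$ is a nonnegative supermartingale, so $\PP\{\sup_nW_n(B)>\varepsilon\}\le W_0(B)/\varepsilon$. By monotonicity, $\sup_nW_n(B)\to0$ a.s.\ as $B\uparrow\Y$, and Theorem~\ref{th:clt}(c) applies. \qed

\subsection{Proof of Proposition~\ref{prop:pos}}

Let $\kappa_0$ be the bottom of the spectrum, and let $\rho=q/\nu$. We have $J_q(y,x)\ge\nu(y)k_*(x\mid y)\min\{\rho(x),\rho(y)\}$, with equality for $x\ne y$. For finitely supported $f$, put $f_t=f\one(\rho>t)$. Then
\[
\langle f,K_qf\rangle_q\ge\int_0^\infty\langle f_t,k_*f_t\rangle_\nu\,\mathrm dt\ge\kappa_0\int_0^\infty\langle f_t,f_t\rangle_\nu\,\mathrm dt=\kappa_0\langle f,f\rangle_q .
\]
By density, $\kappa\ge\kappa_0$. Taking $q\propto\nu\one_B$ and letting the finite set $B$ increase to $\Y$ gives the reverse inequality.

(a) On $\Y\subseteq\Z$, the rounded Gaussian kernel is $k_*(x\mid y)=\varphi(x-y)/\nu(y)$. Here $\varphi(j)$ is the $\mathcal N(0,\sigma^2)$ probability of $[j-\frac12,j+\frac12]$, and $\nu(y)=\sum_{x\in\Y}\varphi(x-y)\in[\varphi(0),1]$. This kernel is local and $\nu$-reversible. Let $\psi(t)=t^{-1}e^{-\sigma^2t^2/2}$. For $0<t<2\pi$, Poisson summation gives
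\[
\hat\varphi(t)=\sum_{j\in\Z}\varphi(j)e^{\mathrm ijt}=2\sin(t/2)\sum_{j\ge0}(-1)^j\{\psi(t+2\pi j)+\psi(2\pi-t+2\pi j)\}.
\]
This is positive because $\psi$ is strictly decreasing. Since $\hat\varphi$ is continuous and $\hat\varphi(0)=1$, its minimum is positive. By Parseval's identity,
\[
\langle f,k_*f\rangle_\nu=\sum_{x,y}\varphi(x-y)f(x)f(y)\ge(\min\hat\varphi)\sum_xf(x)^2\ge(\min\hat\varphi)\langle f,f\rangle_\nu .
\]
The binary kernel is symmetric, with eigenvalues $1$ and $1-2\delta$. For a product of such kernels, the bottoms of the spectra multiply.

(b) The kernel is symmetric, and its quadratic form at $f=\one_m-\one_{2m}+\one_{3m}$ equals $-1/(2m+1)$. \qed

\subsection{Proof of Theorem~\ref{th:cons}}

(a) Take $\theta=1$ and fix $\eta$. The function $V$ is Lipschitz on the simplex in $\ell^1$, so the martingale differences $V(p_n)-\E^\circ\{V(p_n)\mid\F_{n-1}\}$ are bounded by $Cw_n$. Their series converges a.s.; let $U_n\to0$ be the sum of its terms beyond $n$. By Lemma~\ref{lem:drift}, for large $n$ the sequence $\tilde V_n=V(p_n)+U_n$ satisfies
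\[
\tilde V_n\le(1-\kappa w_n/4)\tilde V_{n-1}+w_n\{5\Psi_1(\eta)/\kappa+\kappa U_{n-1}/4\}.
\]
As $\sum_nw_n=\infty$, it follows that $\limsup_nV(p_n)\le20\Psi_1(\eta)/\kappa^2$. Now $\Psi_1(\eta)\to0$ as $\eta\to0$, by dominated convergence. By \eqref{eq:Vb}, $p_n\to\po$ in Hellinger distance, and hence in $\ell^1$.

(b) Let $m=\lfloor n/2\rfloor$ and $\eta=16\max_{i>m}w_i/\kappa$, so that $\eta\asymp w_n$. Iterating Lemma~\ref{lem:drift} from $m$ to $n$ gives
\[
\E^\circ V(p_n)\le\{1+\log_+(1/\eta)\}\exp\Big(-\frac\kappa4\sum_{i=m+1}^nw_i\Big)+\frac{20}{\kappa^2}\Psi_\theta(\eta).
\]
The first term is $O(w_n)$ because $\lambda<1$. Put $h_n=|\sqrt{p_n}-\sqrt{\po}|$. By \eqref{eq:Vb},
\begin{equation}\label{eq:hell}
\E^\circ\sum_y\theta(y)h_n(y)^2\le C\{w_n+\Psi_\theta(w_n)\}
\end{equation}
for every admissible $\theta\le1$. Take $\theta(y)=e^{-c|y-x|}$, for which $\Psi_\theta(w_n)\le w_n\sum_y\theta(y)\le Cw_n$. This proves the first bound. The second follows from $\|u_n\|_1=2\sum_x(\po-p_n)_+$ and $(\po-p_n)_+\le\min(\po,2\sqrt{\po}\,h_n)$.

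(c) The set of $q>0$ for which $K_q$ has a negative eigenvalue is open and contains $\nu/\nu(\Y)$. It therefore meets an open cell on which the values of $q/\nu$ are in a fixed strict order. On this cell $K_q$ is a rational function of $q$. As the ratios between consecutive values of $q/\nu$ diverge, $K_q$ tends to a triangular matrix with positive diagonal, so $\det K_q$ does not vanish identically. We thus obtain a nonempty open set of $\po$ at which $K_q$ is smooth in $q$, is invertible, and has a negative eigenvalue.

For such $\po$, apply Lemma~\ref{lem:pem} on the open simplex, with $F(q)=(\po-q)K_q$. The derivative of $F$ at $\po$ is $u\mapsto-uK$, which has a positive eigenvalue on zero-sum vectors. For a zero-sum unit vector $v$, the variable $\xi_n\cdot v$ is bounded and centred, with conditional variance $\var_{\po}(K_{p_{n-1}}v)$. By invertibility and compactness, this variance is bounded away from zero when $p_{n-1}$ is near $\po$. The noise condition follows. \qed

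\subsection{Proof of Theorem~\ref{th:slow}}

We have $s_n^2\sim a^2n^{1-2\lambda}/(2\lambda-1)$, so \eqref{eq:feller} holds and $\sqrt{w_n}=o(s_n)$. By Theorem~\ref{th:cons}(a), for bounded $f$ with $\Sigma(f)>0$ the endpoints of the credible interval are a.s.
\begin{equation}\label{eq:end}
P_n(f)+s_n\Sigma(f)^{1/2}\{\pm z+o(1)\}.
\end{equation}

(a) Theorem~\ref{th:cons}(b) gives $\E^\circ|u_n(\one_A)|=O(\sqrt{w_n})=o(s_n)$, and the claim follows from \eqref{eq:end}.

(b) Theorem~\ref{th:cons}(b) now gives $\E^\circ\|u_n\|_1=O(\sqrt{w_n})$. The posterior limit follows from \eqref{eq:BL} and \eqref{eq:tail}. The coverage claims follow as well, since the radius of the credible ball divided by $s_n$ is bounded away from zero in probability. It remains to prove the sampling limit.

Since $\min(\po,w)\le\sqrt{w\po}$, dominated convergence gives $\Psi_1(w_n)=o(\sqrt{w_n})$. By \eqref{eq:hell}, $\E^\circ\sum_xh_n^2=o(\sqrt{w_n})$. As $|u_n|\le2\sqrt{\po}\,h_n+h_n^2$, we obtain, uniformly over bounded $g$,
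\begin{equation}\label{eq:star}
w_n^{-1/2}\,\E^\circ\sum_x|gu_n|\le C\sum_x|g|\sqrt{\po}+o(1)\|g\|_\infty .
\end{equation}
Taking $g=\one_{B^c}$ shows that it suffices to identify the limit of $u_n(f)/\sqrt{w_n}$ for bounded $f$ with $\Po(f)=0$.

Let $d_i(x)=\|k_{p_i}(\cdot\mid x)-k_{\po}(\cdot\mid x)\|_1\le2$. By Lemma~\ref{lem:lip}, $d_i(x)\to0$ a.s.\ whenever $\po(x)>0$. Hence, by dominated convergence,
\[
\E^\circ\|R(p_i)\|_1\le2\sum_x\sqrt{\po}\,(\E^\circ h_i^2\;\E^\circ d_i^2)^{1/2}+2\E^\circ\sum_xh_i^2=o(\sqrt{w_i}),
\]
and $\E^\circ\zeta_i'(g)^2\le\|g\|_\infty^2\E^\circ\Po(d_{i-1}^2)=o(1)\|g\|_\infty^2$.

Fix $T>0$ and choose $n=n(N)$ with $\sum_{i=n+1}^Nw_i\to T$. Then $n/N\to1$, and $w_i/w_N\to1$ uniformly over the window. The functions $\Lambda_if$ are uniformly bounded, so \eqref{eq:lin} gives
\[
u_N(f)=u_n(\Lambda_nf)+\sum_{i=n+1}^Nw_i\zeta_i(\Lambda_if)+o_P(\sqrt{w_N}).
\]
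By Lindeberg's theorem and the spectral theorem, the sum divided by $\sqrt{w_N}$ is asymptotically centred Gaussian, with variance
\[
\int_0^T\langle f,K^2e^{-2tK}f\rangle_{\po}\,\mathrm dt .
\]
This tends to $\Gamma_{\po}(f,f)$ as $T\to\infty$.

To control the first term, let $\theta(x)=\sum_ye^{-c|x-y|}\sqrt{\po(y)}$. This function is summable, $\theta\ge\sqrt{\po}$, and $1/\theta$ is admissible. The seminorm $\|g\|_\theta^2=\Po(g^2/\theta)$ is finite for bounded $g$. By Jensen's inequality and Lemma~\ref{lem:adm},
\[
\|Kg\|_\theta^2\le\Po\{g^2K(1/\theta)\}\le2\|g\|_\theta^2,\qquad
\|(I-wK)g\|_\theta^2\le(1-\kappa w+2w^2)\|g\|_\theta^2 .
\]
Consequently,
\[
\limsup_N\sum_x\sqrt{\po}\,|\Lambda_nf|\le\Big(\sum_x\theta\Big)^{1/2}\|f\|_\theta\,e^{-\kappa T/2}.
\]
By \eqref{eq:star}, $\limsup_N\E^\circ|u_n(\Lambda_nf)|/\sqrt{w_N}\le Ce^{-\kappa T/2}$, with $C$ free of $T$. Letting $T\to\infty$ completes the proof. \qed

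\subsection{Proof of Theorem~\ref{th:imp}}

(a) Suppose that \eqref{eq:feller} holds, that \eqref{eq:cal} holds for every $f$, and that $\mu_1<\mu_2$. Then $\|u_n\|_1=O_P(s_n)$. Let $N=N(n)$ be the first index after $n$ at which either $T_n=\sum_{i=n+1}^Nw_i\ge1$ or $s_N^2\le s_n^2/2$. We have $T_n\le2$ and, by \eqref{eq:feller}, $s_N^2\ge\{1/2-o(1)\}s_n^2$. Lemma~\ref{lem:win} gives
\[
u_N(\phi_j)=\Lambda_n(\mu_j)u_n(\phi_j)+\mu_j\sum_{i=n+1}^Nw_i\Lambda_i(\mu_j)\phi_j(Y_i)+o_P(s_n).
\]
The two leading terms are independent. After division by $s_n$ they are asymptotically Gaussian along subsequences, by \eqref{eq:cal} and Lindeberg's theorem respectively. We equate the limiting variances of the two sides and cancel $\Sigma(\phi_j)=\mu_j^2>0$, obtaining
\begin{equation}\label{eq:vareq}
\frac{s_N^2}{s_n^2}=\Lambda_n(\mu_j)^2+\frac1{s_n^2}\sum_{i=n+1}^Nw_i^2\Lambda_i(\mu_j)^2+o(1),\qquad j=1,2 .
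\end{equation}
Each $\Lambda_i(\mu)$ is positive and nonincreasing on $[0,1]$, and $\Lambda_n(\mu)=e^{-\mu T_n}+o(1)$. Subtracting the two equations gives $e^{-2\mu_1T_n}-e^{-2\mu_2T_n}\to0$, so $T_n\to0$. Then eventually $s_N^2/s_n^2\le1/2$, whereas the right side of \eqref{eq:vareq} is at least $1-o(1)$. This is a contradiction.

If all the $\mu_j$ equal $\mu$, then $k_{\po}(x\mid y)=(1-\mu)\po(x)$ for $x\ne y$. That is,
\[
\min\{k_*(x\mid y)/\po(x),\,k_*(y\mid x)/\po(y)\}=1-\mu\qquad\text{for all }x\ne y .
\]
The assumption on $k_*$ forces $\mu<1$. No point lies in all three pairs drawn from a triple, so two of these minima are attained at different denominators. Hence, for some $x\ne y$, the ratio $\po(x)/\po(y)$ is a ratio of two entries of $k_*$. This confines $\po$ to a null set.

(b) Here $s_N^2\sim a^2/N$, and \eqref{eq:end} still holds. Fix $\varepsilon\in(0,1)$ and let $n=\lfloor\varepsilon N\rfloor$. Then $\Lambda_i(\mu)=(i/N)^{a\mu}+o(1)$ uniformly over the window. By Theorem~\ref{th:cons}(a) and Lemma~\ref{lem:win},
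\[
u_N(f)/s_N=\bar u_N(f)/s_N+W_N+o_P(1),
\]
where $W_N$ is independent of $\F_n$ and
\[
W_N\overset{d}{\to}\mathcal N(0,\tau_\varepsilon\Sigma(f)),\qquad\tau_\varepsilon=\sum_j\omega_j\int_\varepsilon^1t^{2a\mu_j-2}\,\mathrm dt .
\]
Among intervals of a given length, the centred one has the largest probability under a centred normal law. Conditioning on $\F_n$, the upper limit of the coverage is therefore at most $2\Phi(z/\sqrt{\tau_\varepsilon})-1$. As $\varepsilon\downarrow0$, we have $\tau_\varepsilon\uparrow\tau(f)$.

Suppose now that $1/(2a)<\mu'<\min_j\mu_j$, and use the norm $\|u\|^2=\sum_xu^2/\po$. When $u_{i-1}$ lies in a sufficiently small ball, \eqref{eq:lin} gives
\[
\E^\circ(\|u_i\|^2\mid\F_{i-1})\le(1-2\mu'w_i)\|u_{i-1}\|^2+Cw_i^2 .
\]
Let $E_i$ be the event that $u_{n_0},\dots,u_i$ all lie in this ball. Since $2a\mu'>1$, the recursion yields $\E^\circ(\|u_i\|^2\one_{E_i})=O(1/i)$. By consistency, $\PP^\circ(\bigcap_iE_i)\to1$ as $n_0\to\infty$, so $\|u_n\|=O_P(n^{-1/2})$. Thus $|\bar u_N(f)|/s_N\le C\varepsilon^{a\mu'-1/2}\sqrt n\,\|u_n\|+o_P(1)$, with $C$ free of $\varepsilon$. Letting $\varepsilon\to0$ gives $u_N(f)/s_N\overset{d}{\to}\mathcal N(0,\tau(f)\Sigma(f))$, and the coverage converges as claimed. \qed

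\subsection{Proof of Theorem~\ref{th:bvm}}

Let $k_i$ and $K_i$ denote the Metropolis--Hastings kernel at step $i$. Put $X_i=k_i(\cdot\mid Y_i)-\delta_{Y_i}$ and $S=\sum_x\sqrt{\po(x)}$. Then $\|X_i\|_1\le2\epsilon_i$ and
\begin{equation}\label{eq:dp}
(\alpha+n)p_n=\alpha p_0+n\hat p_n+\sum_{i\le n}X_i .
\end{equation}
In particular, $p_n\to\po$ a.s.

Let $X_i^\pm(x)\in[0,\epsilon_i]$ be the positive and negative parts of $X_i(x)$, and let $m_i^\pm(x)$ be their means given $\F_{i-1}$. The negative part vanishes unless $Y_i=x$, so $m_i^-\le\epsilon_i\po$. Since $p_{i-1}K_i=p_{i-1}$, we have $m_i^+-m_i^-=-u_{i-1}(K_i-I)$, whence $\|m_i^+-m_i^-\|_1\le2\epsilon_i\|u_{i-1}\|_1$.

Put $\gamma_i=\min(1,m_i^-/m_i^+)$, with $\gamma_i=1$ where $m_i^+=0$, and define the martingale differences
\[
\tilde X_i=\gamma_iX_i^+-X_i^--(\gamma_im_i^+-m_i^-).
\]
Pointwise in $x$,
\[
\E^\circ(\tilde X_i^2\mid\F_{i-1})\le\epsilon_i(\gamma_im_i^++m_i^-)\le2\epsilon_i^2\po,\qquad
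\E^\circ(|X_i-\tilde X_i|\mid\F_{i-1})\le|m_i^+-m_i^-| .
\]
With $e_i=\E^\circ\|u_i\|_1$, it follows that
\begin{equation}\label{eq:X}
\E^\circ\Big\|\sum_{i\le n}X_i\Big\|_1\le S\Big(2\sum_{i\le n}\epsilon_i^2\Big)^{1/2}+2\sum_{i\le n}\epsilon_ie_{i-1}.
\end{equation}
Since $\E^\circ\|\hat p_n-\po\|_1\le S/\sqrt n$, equation \eqref{eq:dp} now gives $ne_n\le2\alpha+3S\sqrt n+2\sum_{i\le n}\epsilon_ie_{i-1}$. Let $M_n=\max_{i\le n}\sqrt{i+1}\,e_i$. Because $\sum_{i\le n}\epsilon_i/\sqrt i=o(\sqrt n)$, we get $\sqrt{n+1}\,e_n\le C+M_{n-1}/2$ for large $n$, so $M_n$ is bounded. The right side of \eqref{eq:X} is therefore $o(\sqrt n)$, and $\E^\circ\|p_n-\hat p_n\|_1=o(n^{-1/2})$.

The sampling limit follows from the multivariate central limit theorem for $\hat p_n$ and the bound
\[
\sqrt n\,\E^\circ\sum_{x\notin B}|\hat p_n-\po|\le\sum_{x\notin B}\sqrt{\po}.
\]
For the posterior, note that $\sqrt n\,s_n\to1$ and that Lemma~\ref{lem:var} uses only $p_{i-1}K_i=p_{i-1}$. Repeat the proof of Theorem~\ref{th:clt} with $q=\po$ and $\xi_i'=f(Y_i')-\Po(f)$, replacing Lemma~\ref{lem:lip} by $|K_if-f|\le2\epsilon_i$. This gives the finite-dimensional limits a.s., and also \eqref{eq:BL} with $G^\circ$ in place of $G_q$. By \eqref{eq:tail}, $\limsup_n\E^\circ t_n(B)\le2\sum_{x\notin B}\sqrt{\po}$, which proves convergence in $\ell^1$ in probability. Exact coverage follows because $G^\circ(f)$ and $\|G^\circ\|_1$ have continuous distribution functions. \qed

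\end{document}
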